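\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\step}[1]{\medskip\noindent\emph{Step #1$^o$.}}
\newcommand{\topic}[1]{\vspace{3mm}\emph{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

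\title[Sharp asymptotics of the kinetic porous medium equation]{Sharp asymptotics of the kinetic porous medium equation through its dissipative Hamiltonian structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The kinetic porous medium equation $\partial_tf+v\cdot\nabla_xf=\Delta_vf^m$ combines free transport with nonlinear diffusion in velocity. Brigati, Carlier, and Dolbeault found its self-similar fundamental solution and proved, without a rate, that it attracts a class of solutions. We determine the optimal rate. If $1-\frac1{3d}\le m<1+\frac1d$ and $m\ne1$, every entropy solution of unit mass and finite second moments approaches the fundamental solution in $L^1$ at the rate $t^{-\beta}$, where $\beta=\frac{1-d(m-1)}{2+2d(m-1)}$. This estimate is false for smaller $m$. At $m=1+\frac1d$ there is still a universal attractor, with optimal rate $(\log t)^{-3/8}$, and for larger $m$ there is none.

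The proof regards the rescaled equation as a damped Hamiltonian system in the Wasserstein space and treats the motions in position and in velocity separately. We show that the distance of the spatial density to equilibrium obeys the same differential inequality as a single damped particle, with the same constants. This also gives exponential relaxation for data of any size, both in uniformly convex potentials and on the torus.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\subsection*{Notation}
\begin{itemize}
\item[] $z=(x,v)$ -- a point of the phase space $\Omega\times\R^d$, where $\Omega=\R^d$ or $\T^d$
\item[] $k,\beta,\kappa$ -- exponents determined by $m$ and $d$; see \eqref{def:k} and \eqref{def:Psi}
\item[] $\cU,\cJ$ -- internal energy and generalized Fisher information in $v$; see \eqref{def:UJ}
\item[] $\cH,\cE,\cI$ -- the Hamiltonian, its excess over the minimum, and its dissipation; see \eqref{def:H}
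\item[] $\rho,u,\Theta,D$ -- density, mean velocity, pressure tensor, and $(\det\Theta)^{1/d}$; see \eqref{def:moments}
\item[] $T,\xi,a$ -- optimal map to equilibrium, its displacement, and its mean stretching; see \eqref{def:xia}
\item[] $\cQ,\cC$ -- half the squared distance to equilibrium and its time derivative; see \eqref{def:QC}
\item[] $F'\le G$ -- a differential inequality in integrated form; see \eqref{def:diffineq}
\end{itemize}

\section{Introduction}\label{sec:intro}

Solutions of the porous medium equation $\partial_tn=\Delta n^m$ behave for large times like the Barenblatt solution of the same mass. In self-similar variables the equation is the Wasserstein gradient flow of a uniformly convex functional, and this structure gives the optimal rate of convergence \cite{CT,DD,Otto}.

This paper concerns the kinetic counterpart
\begin{equation}\label{eq:KPM}
\partial_tf+v\cdot\nabla_xf=\Delta_vf^m,\qquad (x,v)\in\R^d\times\R^d,
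\end{equation}
which reduces to Kolmogorov's equation when $m=1$. Set
\begin{equation}\label{def:k}
k=d(m-1),\qquad \beta=\frac{1-k}{2(1+k)}.
\end{equation}
For $0<|k|<1$, Brigati, Carlier, and Dolbeault \cite{BCD} discovered the fundamental solution
\begin{equation}\label{def:fstar}
f_\star(t,x,v)=t^{-d(1+2\beta)}\left[\frac{m-1}{m}\left(c_\star-\frac{1+2\beta}{2t^{2\beta}}\Big(\Big|v-(1+\beta)\frac xt\Big|^2+\beta(1+\beta)\Big|\frac xt\Big|^2\Big)\right)\right]_+^{\frac1{m-1}},
\end{equation}
where $c_\star$ normalizes the mass to one. They proved that $\|f_t-f_\star(t)\|_{L^1}\to0$ when the initial datum has unit mass and lies between two profiles of this type. Their theorem contains no rate, and they name quantitative convergence among the directions opened by their work. We take up this question: \emph{how fast do solutions of \eqref{eq:KPM} approach their asymptotic profile?}

There are three obstacles. The entropy dissipation vanishes at every local equilibrium, so it does not control the entropy. For $m>1$ the diffusion degenerates in vacuum and the profile has a free boundary, which makes linearization hard to justify. Finally, hypocoercivity methods usually lose a constant factor in the exponential rate. In self-similar variables time is logarithmic, so any such loss changes the power of $t$.

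Our starting point is the work of Park \cite{Park} on the Vlasov-Fokker-Planck equation as a dissipative Hamiltonian system in the Wasserstein space. Park decomposes the dynamics into two motions, each of which freezes one marginal. The \emph{velocity update} acts inside the fibers $\{x\}\times\R^d$, along which the Hamiltonian is geodesically convex. The \emph{position update} is the shear $(x,v)\mapsto(x+hv,v)$, which preserves every internal energy. In \cite{Park} this decomposition serves to construct solutions. We use it to transfer a finite-dimensional estimate to the PDE without loss.

The estimate is the following. Let $\ddot x+\alpha\dot x+\nabla V(x)=0$, where $V$ is $\lambda$-convex with minimum point $x_\infty$. Put $\cQ=\frac12|x-x_\infty|^2$, $\cE=\frac12|\dot x|^2+V(x)-V(x_\infty)$, and $\cI=|\dot x|^2$. Then
\begin{equation}\label{eq:particle}
\cE'\le-\alpha\cI,\qquad \cQ''+\alpha\cQ'+\lambda\cQ+\cE\le\tfrac32\,\cI .
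\end{equation}
We prove that \eqref{eq:particle} remains true for the kinetic equation with nonlinear diffusion whenever $m\ge1-\frac1{3d}$. There $\cQ$ is half the squared Wasserstein distance of the spatial density to equilibrium.

\subsection{Setting}\label{ssec:setting}
Unless stated otherwise, $d\ge1$ and
\begin{equation}\label{ass:m}
m\ge1-\frac1{3d},\quad m\ne1,\qquad\text{that is,}\qquad k\ge-\frac13,\quad k\neq0 .
\end{equation}
Let $\Omega=\R^d$ or $\T^d=\R^d/\mathbb Z^d$. Functions on $\T^d$ are identified with periodic functions and integrated over $[0,1)^d$. Let $\cD$ be the set of probability densities $g$ on $\Omega\times\R^d$ with $\int(|z|^2g+g^m)\,dz<\infty$. For $g\in\cD$ we set
\begin{equation}\label{def:UJ}
\cU(g)=\int\frac{g^m}{m-1}\,dz,\qquad \cJ(g)=\int|w|^2g\,dz\quad\text{where }\nabla_vg^m=wg,
\end{equation}
with $\cJ(g)=+\infty$ if no such $w\in L^2(g)$ exists. When $\cJ(g)<\infty$, the function $g(x,\cdot)^m$ belongs to $W^{1,1}(\R^d)$ for a.e. $x$, and integration by parts gives
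\begin{equation}\label{eq:IBP}
\int wg\,dv=0,\qquad \int v\cdot w\,g\,dv=-d\int g^m\,dv .
\end{equation}

For real functions of time, we write $F'\le G$ if $G\in L^1_{\rm loc}([0,\infty))$ and
\begin{equation}\label{def:diffineq}
F(t)-F(s)\le\int_s^tG(r)\,dr\qquad\text{for all }0\le s\le t .
\end{equation}
In this case $F-\int_0^\cdot G$ is nonincreasing, so $(\phi F)'\le\phi G+\phi'F$ for every locally Lipschitz $\phi\ge0$. In particular Gr\"onwall's lemma applies.

All equations in this paper have the form
\begin{equation}\label{eq:general}
\partial_tg+v\cdot\nabla_xg-\nabla_v\cdot\big((\nabla V(x)+\alpha v)g\big)=\delta\,\Delta_vg^m,
\end{equation}
where $\nabla V$ is Lipschitz, and $\alpha\ge0$ and $\delta>0$ are continuous functions of time.

\begin{definition}\label{def:sol}
An \emph{entropy solution} of \eqref{eq:general} is a distributional solution $g\in C([0,\infty);L^1)$ with values in $\cD$, such that $\int(|z|^2g_t+g_t^m)\,dz$ is locally bounded in time and
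\begin{equation}\label{eq:entropy}
\cU(g)'\le k\alpha\,\cU(g)-\delta\cJ(g).
\end{equation}
\end{definition}

Formally \eqref{eq:entropy} is an identity. For constant $\alpha$ and $\delta$, an entropy solution exists for every $g_0\in\cD$; see Appendix~\ref{app:existence}. Our results hold for every entropy solution, so we do not need uniqueness.

With $b=-\nabla V-\alpha v-\delta w$, an entropy solution satisfies
\begin{equation}\label{eq:CE}
\partial_tg+v\cdot\nabla_xg+\nabla_v\cdot(bg)=0,\qquad \int_0^t\!\!\int|b_r|^2g_r\,dz\,dr<\infty\quad\text{for all }t>0.
\end{equation}
By mollification and cutoff, \eqref{eq:CE} can be tested between any two times against locally Lipschitz functions $\zeta(t,z)$ with $|\zeta|+|\partial_t\zeta|\le C(1+|z|^2)$ and $|\nabla_z\zeta|\le C(1+|z|)$.

In Sections~\ref{sec:fiber}--\ref{sec:decay} we study the case $\delta=\alpha$, which is the nonlinear kinetic Fokker-Planck equation
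\begin{equation}\label{eq:NFP}
\partial_tg+v\cdot\nabla_xg-\nabla V\cdot\nabla_vg=\alpha\,\nabla_v\cdot(vg+\nabla_vg^m),
\end{equation}
in one of two situations:
\begin{itemize}
\item[(R)] $\Omega=\R^d$, $\nabla V$ is Lipschitz, and $V-\frac\lambda2|x|^2$ is convex for some $\lambda>0$;
\item[(T)] $\Omega=\T^d$, $V=0$, and $\lambda=0$.
\end{itemize}
The equilibrium is $g_\infty=\big[\frac{m-1}m(c_\infty-\frac12|v|^2-V)\big]_+^{1/(m-1)}$, where $c_\infty$ is fixed by the mass. For $m<1$ we have $c_\infty<\min V$. Under \eqref{ass:m} the density $g_\infty$ belongs to $\cD$. It satisfies $w=-v$, so it is a stationary entropy solution. Its spatial density $\rho_\infty$ is continuous. In case (R), $\rho_\infty$ is compactly supported if $m>1$ and positive if $m<1$. We define
\begin{equation}\label{def:H}
\cH(g)=\cU(g)+\int\Big(\frac{|v|^2}2+V\Big)g\,dz,\qquad \cE(g)=\cH(g)-\cH(g_\infty),\qquad \cI(g)=\int|v+w|^2g\,dz .
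\end{equation}
Testing \eqref{eq:CE} with $\frac12|v|^2+V$ and using \eqref{eq:IBP} shows that, for \eqref{eq:NFP}, condition \eqref{eq:entropy} is equivalent to
\begin{equation}\label{eq:EDI}
\cE'\le-\alpha\,\cI .
\end{equation}
Let $U(s)=s^m/(m-1)$. We have $U'(g_\infty)+\frac12|v|^2+V\ge c_\infty$, with equality where $g_\infty>0$. Therefore
\begin{equation}\label{eq:bregman}
\cE(g)\ge\int\big[U(g)-U(g_\infty)-U'(g_\infty)(g-g_\infty)\big]\,dz\ge0 .
\end{equation}

The macroscopic quantities of $g\in\cD$ are
\begin{equation}\label{def:moments}
\rho=\int g\,dv,\qquad \rho u=\int vg\,dv,\qquad \Theta=\int(v-u)\otimes(v-u)\,g\,dv,\qquad D=(\det\Theta)^{1/d},
\end{equation}
with $u=0$ where $\rho=0$. We write $\|\cdot\|_\rho$ for the norm of $L^2(\rho;\R^d)$.

We recall the following facts from \cite{Brenier,McCann} for $\R^d$ and \cite{CE,CMS} for $\T^d$. Let $\rho,\sigma$ be probability densities on $\Omega$ with finite second moments. There is a convex function $\varphi$ on $\R^d$ such that $T=\nabla\varphi$ pushes $\rho$ to $\sigma$ and $W_2(\rho,\sigma)=\|x-T\|_\rho$. On the torus, $\frac12|x|^2-\varphi$ is periodic and $T$ is read modulo $\mathbb Z^d$ in the push-forward. The Alexandrov Hessian satisfies $\rho=\sigma(T)\det\nabla^2\varphi$ at $\rho$-a.e. point. On $\{\rho>0\}$ we set
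\begin{equation}\label{def:xia}
\xi=x-T(x),\qquad a=(\det\nabla^2\varphi)^{1/d}=\big(\rho/\sigma(T)\big)^{1/d},
\end{equation}
and integrals involving $a$ are taken over this set. Finally,
\begin{equation}\label{def:QC}
\cQ(g)=\frac12W_2^2(\rho,\sigma)=\frac12\|\xi\|_\rho^2,\qquad \cC(g)=\int\xi\cdot v\,g\,dz=\int\xi\cdot u\,\rho\,dx .
\end{equation}
The target is $\sigma=\rho_\infty$, except within the proof of Proposition~\ref{prop:second}.

\subsection{Summary of results}\label{ssec:summary}
Our main result, Theorem~\ref{thm:main}, states that for $1-\frac1{3d}\le m<1+\frac1d$, $m\neq1$, every entropy solution of \eqref{eq:KPM} satisfies
\[
\|f_t-f_\star(t)\|_{L^1}\le Ct^{-\beta}\qquad\text{for }t\ge1,
\]
and that the exponent is optimal. The datum may be unbounded and may contain vacuum.

Neither endpoint of this range can be moved. For $1-\frac1d<m<1-\frac1{3d}$ the estimate is false (Remark~\ref{rmk:threshold}); we do not determine the correct rate there. For $m=1+\frac1d$ formula \eqref{def:fstar} degenerates, but a solution which is not self-similar attracts all others, at the optimal rate $(\log t)^{-3/8}$ (Theorem~\ref{thm:critical}). For $m>1+\frac1d$ no solution attracts all others (Proposition~\ref{prop:super}). Thus for every $m>1$ we decide whether a universal attractor exists, and find the optimal rate when it does. The proof has three ingredients.

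\topic{Convexity along the velocity fibers.}
Lemma~\ref{lem:fiber} is a sharp inequality, on a single fiber, between the internal energy, the Fisher information, and the determinant of the pressure tensor. It combines geodesic convexity in $v$ with a weighted arithmetic-geometric mean inequality. The weights have the required signs when $m\ge1-\frac1{3d}$.

\topic{The distance to equilibrium along the two updates.}
The velocity update does not change $\rho$, hence does not change $T$, and $\cC$ is linear along it. The position update is handled by Kantorovich duality and Jensen's inequality. This gives an upper bound for $\cQ''$ which requires no smoothness or positivity of the solution (Proposition~\ref{prop:second}).

\topic{Decay of the Hamiltonian.}
Together these estimates prove \eqref{eq:particle} for equation \eqref{eq:NFP} (Theorem~\ref{thm:key}). For constant $\alpha$ and every $m$ satisfying \eqref{ass:m}, we deduce in case (R) that
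\[
\cE(g_t)\le33\,e^{-2\omega t}\,\cE(g_0)\qquad\text{whenever}\quad 0<\omega\le\frac\alpha3,\quad \omega(\alpha-\omega)\le\lambda
\]
(Theorem~\ref{thm:convex}). The constants depend neither on $d$ nor on $m$. The choice $\alpha=3\sqrt{\lambda/2}$ gives the accelerated rate $2\omega=\sqrt{2\lambda}$. On the torus we obtain exponential decay with constants independent of the solution (Theorem~\ref{thm:torus}).

\subsection{Related works}\label{ssec:literature}
\emph{Kinetic equations with nonlinear diffusion.}
The closest work is \cite{BCD}. It introduces the self-similar variables and the entropy used here, and discusses the linearized problem at a formal level. The solutions considered there satisfy \eqref{eq:EDI} after rescaling \cite[Section 3.2]{BCD}, so our results apply to them. Existence for larger classes of data is studied in \cite{BDM,HWZ}, and the diffusion limit in \cite{BDM}. Carrillo, Koo, and Song \cite{CKS} establish hypocoercivity on the torus, conditionally on a priori bounds for macroscopic quantities. Theorem~\ref{thm:torus} needs no such bounds. We are not aware of an earlier rate of convergence to \eqref{def:fstar} for any $m\ne1$.

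\topic{Transport with a fixed marginal.}
Steepest descent on velocity fibers, alternated with free transport, goes back to Carlen and Gangbo \cite{CG}. The corresponding fibered Wasserstein distance was developed by Peszek and Poyato \cite{PP} and by Park \cite{Park}. Park observes that convexity along fibers and invariance under the shear extend to power-law internal energies, but does not study the large time behavior of the resulting equations.

\topic{Hypocoercivity and the Wasserstein corrector.}
Adding a mixed position-velocity term to the entropy is the basic device of hypocoercivity \cite{VilHypo,DMS}. The corrector $\cC$ is due to Lu \cite{Lu}; see also \cite{LiLu}. Lu used it to prove accelerated entropy decay for the linear equation $m=1$. For regular solutions, the computation behind Proposition~\ref{prop:second} is Lu's acceleration inequality. The pressure tensor is then estimated in \cite{Lu} by Gaussian exponential moments, an argument specific to the Boltzmann entropy, and the resulting rate is optimal up to a constant factor. Lemma~\ref{lem:fiber} replaces that step and loses no constant.

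Two further ideas are borrowed. Bounding a positive tensor against the Hessian of a Brenier potential through determinants is the mechanism of Serre's compensated integrability \cite{Serre}. The Lyapunov function and the rates in Theorem~\ref{thm:convex} are modeled on the analysis of the heavy ball equation by Aujol, Dossal, and Rondepierre \cite{ADR}.

\section{Convexity along the velocity fibers}\label{sec:fiber}
In this section we work mostly on one fiber, and prove the inequality responsible for the constant $\frac32$ in \eqref{eq:particle}. For $n:\R^d\to[0,\infty)$ let
\[
H(n)=\int\Big(\frac{n^m}{m-1}+\frac{|v|^2}2n\Big)dv .
\]
For $\rho>0$ let $B_\rho=\big[\frac{m-1}m(c_\rho-\frac12|v|^2)\big]_+^{1/(m-1)}$ be the Barenblatt profile of mass $\rho$. Set $P(\rho)=\int B_\rho^m\,dv$ and $\Psi(\rho)=H(B_\rho)$. Since $\nabla B_\rho^m=-vB_\rho$, we have $\int|v|^2B_\rho\,dv=dP(\rho)$. Together with scaling, this gives
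\begin{equation}\label{def:Psi}
P(\rho)=P(1)\rho^{1+\kappa/d},\qquad \Psi(\rho)=\frac d\kappa P(\rho),\qquad\text{where}\quad\frac1\kappa=\frac1k+\frac12 .
\end{equation}
By \eqref{ass:m} we have $\kappa\in[-\frac25,2)$, and $\kappa$ has the sign of $k$.

Assumption \eqref{ass:m} implies $m>1-\frac1d$ and $m>\frac d{d+2}$. Hence $H$ is $1$-convex along Wasserstein geodesics, and the following classical inequalities hold \cite{CT,DD,Otto}. At this level of regularity they follow from \cite[Lemma 2.4.13 and Theorem 10.4.13]{AGS}, applied to $n/\rho$.

\begin{proposition}\label{prop:EEP}
Let $n\ge0$ have mass $\rho>0$ and satisfy $\int(|v|^2n+n^m)\,dv<\infty$. Then $H(n)\ge\Psi(\rho)$. If moreover $\nabla n^m=wn$ with $w\in L^2(n)$, then
\[
H(n)-\Psi(\rho)\le\frac12\int|v+w|^2n\,dv .
\]
\end{proposition}

\begin{lemma}[Fiber inequality]\label{lem:fiber}
Let $n$ and $w$ be as in Proposition~\ref{prop:EEP}, and define $u,\Theta,D$ as in \eqref{def:moments}. Set $N=\int n^m\,dv$ and $J=\int|w|^2n\,dv$. Then for every $a>0$
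\begin{equation}\label{eq:fiber}
\frac N{m-1}-\Psi(\rho)\,a^{-\kappa}-d\,aD\le\frac32\,(J-2dN).
\end{equation}
\end{lemma}

\begin{proof}
Write $P=P(\rho)$, and define $\theta>0$ by $N=P\theta^{-k/2}$.

\step{1} We first derive the familiar scale-invariant forms of Proposition~\ref{prop:EEP} (cf. \cite{ST}), namely
\begin{equation}\label{eq:scaleinv}
D\ge P\theta,\qquad J\ge dP\theta^{-1-k}.
\end{equation}
Let $A$ be a positive definite matrix with $\det A=\theta^{d/2}$, and set $\tilde n(v)=\theta^{d/2}n(u+Av)$. This function has mass $\rho$, and $\int\tilde n^m\,dv=\theta^{k/2}N=P$. By \eqref{def:Psi},
\[
2\big(H(\tilde n)-\Psi(\rho)\big)=\int|v|^2\tilde n\,dv-dP .
\]
Let $\tilde J$ be the Fisher information of $\tilde n$. Proposition~\ref{prop:EEP} and \eqref{eq:IBP} give
\[
0\le\int|v|^2\tilde n\,dv-dP\le\int|v|^2\tilde n\,dv-2dP+\tilde J .
\]
Thus $\int|v|^2\tilde n\,dv\ge dP$ and $\tilde J\ge dP$. The matrix $\Theta$ is positive definite because $n$ is a nonzero integrable function. For $A=(\theta\,\Theta/D)^{1/2}$ we have $\int|v|^2\tilde n\,dv=dD/\theta$. For $A=\theta^{1/2}I_d$ we have $\tilde J=\theta^{1+k}J$. This proves \eqref{eq:scaleinv}.

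\step{2} Divide \eqref{eq:fiber} by $dP$. In view of \eqref{eq:scaleinv}, it suffices to prove $\sum_{i=1}^4c_iy_i\ge0$, where
\[
(y_1,\dots,y_4)=\big(\theta^{-1-k},\ \theta a,\ a^{-\kappa},\ \theta^{-k/2}\big),\qquad (c_1,\dots,c_4)=\Big(\frac32,\ 1,\ \frac1\kappa,\ -3-\frac1k\Big).
\]
By the definition of $\kappa$ we have $\sum c_i=0$. Moreover
\[
\sum_{i=1}^4c_i\log y_i=\Big(-\frac32(1+k)+1+\frac{3k+1}2\Big)\log\theta+(1-1)\log a=0 .
\]
Exactly one coefficient $c_j$ is negative: $j=4$ if $k>0$, and $j=3$ if $-\frac13\le k<0$. The two identities say that $y_j$ is the geometric mean of the other $y_i$ with weights $c_i/|c_j|$. It is therefore at most their arithmetic mean with the same weights, which is the claim.
\end{proof}

We also need lower bounds for $\cI$ and $\cE$ in terms of macroscopic quantities.

\begin{lemma}\label{lem:coercive}
Let $\lambda_0=\lambda$ in case (R). In case (T), let $\lambda_0>0$ be a sufficiently small constant depending only on $d$ and $m$. Then every $g\in\cD$ satisfies
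\begin{equation}\label{eq:coercive}
\cI(g)\ge\|u\|_\rho^2,\qquad \cE(g)\ge\frac12\|u\|_\rho^2+\lambda_0\cQ(g).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:IBP} the mean of $v+w$ on each fiber is $u$, so the first bound is Jensen's inequality.

Let $\cF(\rho)=\int(\Psi(\rho)+V\rho)\,dx$. This is the value of $\cH$ at the local equilibrium $B_{\rho(x)}(v)$. Since $g_\infty$ is a local equilibrium, $\cF(\rho_\infty)=\cH(g_\infty)$, and $\rho_\infty$ minimizes $\cF$ by \eqref{eq:bregman}. Proposition~\ref{prop:EEP}, applied to $g(x,u(x)+\cdot)$, gives
\[
\cE(g)\ge\tfrac12\|u\|_\rho^2+\cF(\rho)-\cF(\rho_\infty).
\]
In case (R), the function $r\mapsto r^d\Psi(r^{-d})=\frac d\kappa P(1)r^{-\kappa}$ is convex and nonincreasing, as $\kappa\ge-1$. By \cite{McCann}, $\cF$ is $\lambda$-convex along geodesics. As $\rho_\infty$ is a minimizer, $\cF(\rho)-\cF(\rho_\infty)\ge\lambda\cQ$.

In case (T) we have $\rho_\infty=1$. Since $\Psi''>0$ on $(0,\infty)$, there is $c=c(d,m)>0$ with
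\[
\cF(\rho)-\cF(1)=\int\big[\Psi(\rho)-\Psi(1)-\Psi'(1)(\rho-1)\big]dx\ge cK,\qquad K:=\int\min\{|\rho-1|^2,|\rho-1|\}\,dx .
\]
Let $\varepsilon=\int(\rho-2)_+\,dx\le K$ and $\tilde\rho=\min\{\rho,2\}+\varepsilon$. Leaving the common mass in place shows that $W_2^2(\rho,\tilde\rho)\le d\varepsilon/4$. The inequality $W_2(\tilde\rho,1)\le2\|\tilde\rho-1\|_{\dot H^{-1}}$ of \cite{Peyre} gives
\[
W_2^2(\tilde\rho,1)\le\|\tilde\rho-1\|_{L^2}^2\le\|\min\{\rho,2\}-1\|_{L^2}^2\le K .
\]
Hence $\cQ\le(1+d/4)K$, which completes the proof.
\end{proof}

\section{The distance to equilibrium along the position and velocity updates}\label{sec:second}
We now estimate the second derivative of $\cQ$. For $m>1$ the spatial density may vanish on open sets, and we cannot differentiate $T$ or use the flow of $u$. Instead we compare two times by undoing the shear. What remains is the effect of the velocity update, which is linear in $b$.

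\begin{proposition}\label{prop:second}
Let $g\in C([0,\infty);L^1)$ be a curve of probability densities with locally bounded second moments which satisfies \eqref{eq:CE}. Then $t\mapsto\cQ(g_t)$ is locally Lipschitz, its derivative is $\cC(g_t)$ for a.e. $t$, and
\begin{equation}\label{eq:second}
\cC'\le\int\big(|v|^2+\xi\cdot b\big)g\,dz-d\int aD\,dx .
\end{equation}
\end{proposition}

\begin{proof}
In Steps 1$^o$--3$^o$ the target $\sigma$ is any compactly supported probability density on $\Omega$. Let $T_t=\nabla\varphi_t$ be the optimal map from $\rho_t$ to $\sigma$. By uniqueness and stability of optimal plans, it has a version which is jointly measurable in $(t,x)$. Put $\psi_t=\frac12|x|^2-\varphi_t$. On $\R^d$ we may choose $\varphi_t$ globally Lipschitz, with a constant determined by the support of $\sigma$. On the torus $|\nabla\psi_t|\le\sqrt d$. In both cases
\begin{equation}\label{eq:growth}
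|\nabla\psi_t(x)|\le C(1+|x|)\qquad\text{with $C$ independent of }t .
\end{equation}
Let $M(t)=\int|v|^2g_t\,dz$. Testing \eqref{eq:CE} with $|v|^2$ shows that $M$ is continuous.

\step{1} (A two-time inequality) Fix $t,s\ge0$ and let $h=s-t$, which may have either sign. The function $(r,x,v)\mapsto\psi_t(x-rv)$ is constant along free transport. Using it as a test function at time $t+r$ gives
\begin{equation}\label{eq:shear}
\int\psi_t\rho_t\,dx=\int\psi_t(x-hv)\,g_s\,dz+\int_0^hr\int\nabla\psi_t(x-rv)\cdot b_{t+r}\,g_{t+r}\,dz\,dr .
\end{equation}
Let $\psi_t^c(y)=\inf_{x\in\R^d}\{\frac12|x-y|^2-\psi_t(x)\}$, which is periodic in case (T). As $\varphi_t$ is convex, the infimum for $y=T_t(x)$ is attained at $x$. Hence $\cQ(t)=\int\psi_t\rho_t\,dx+\int\psi_t^c\,\sigma\,dy$. We write the last integral as $\int\psi_t^c(T_s)\rho_s\,dx$ and use the competitor $x-hu_s(x)$ in the infimum. This yields
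\begin{equation}\label{eq:dual}
\cQ(t)\le\int\psi_t\rho_t\,dx+\frac12\|\xi_s-hu_s\|_{\rho_s}^2-\int\psi_t(x-hu_s)\,\rho_s\,dx .
\end{equation}
Define
\[
G_h(x)=\int\big[\varphi_t(x-hv)-\varphi_t(x-hu_s(x))\big]\,g_s(x,v)\,dv .
\]
Then $G_h\ge0$ by Jensen's inequality, and
\[
\int\big[\psi_t(x-hv)-\psi_t(x-hu_s)\big]g_s\,dv=\frac{h^2}2\tr\Theta_s-G_h .
\]
Insert \eqref{eq:shear} into \eqref{eq:dual}, and note that $\|u_s\|_{\rho_s}^2+\int\tr\Theta_s\,dx=M(s)$. We obtain
\begin{equation}\label{eq:twotime}
\cQ(t)-\cQ(s)+h\,\cC(s)\le\frac{h^2}2M(s)-\int G_h\,dx+\int_0^hr\int\nabla\psi_t(x-rv)\cdot b_{t+r}\,g_{t+r}\,dz\,dr .
\end{equation}

\step{2} (Semiconcavity) Restrict $s$ and $t$ to a bounded interval $[0,\bar t\,]$. By \eqref{eq:growth}, the right-hand side of \eqref{eq:twotime} is at most $\int_0^hr\,\Lambda''(t+r)\,dr$, where $\Lambda$ is a second primitive of the integrable function
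\[
\Lambda''(r)=\sup_{[0,\bar t\,]}M+C\int(1+|z|)\,|b_r|\,g_r\,dz .
\]
By Taylor's formula this bound equals $\Lambda(t)-\Lambda(s)+h\Lambda'(s)$. Thus $\tilde\cQ=\cQ-\Lambda$ and $\tilde\cC=\cC-\Lambda'$ satisfy
\[
\tilde\cQ(t)\le\tilde\cQ(s)+(t-s)\,\tilde\cC(s)\qquad\text{for all }s,t\in[0,\bar t\,].
\]
Exchanging $s$ and $t$, we see that $\tilde\cC$ is nonincreasing and that $\tilde\cQ$ is its primitive. This proves the assertions on $\cQ$. It also shows that $\cC$ has a pointwise derivative $\dot\cC$ almost everywhere, and that $\cC'\le\dot\cC$ in the sense of \eqref{def:diffineq}.

\step{3} (The pointwise derivative) Let $t$ be a point of differentiability of $\cC$ and a Lebesgue point of the $L^1$-valued map $r\mapsto(1+|z|)b_rg_r$. Almost every $t$ has these properties. Let $h\searrow0$ in \eqref{eq:twotime}. The left-hand side is
\[
\int_0^h\big(\cC(t+h)-\cC(t+r)\big)\,dr=\frac{h^2}2\dot\cC(t)+o(h^2).
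\]
The gradient of a convex function is continuous on the set where it exists. By \eqref{eq:growth} and dominated convergence, the last term of \eqref{eq:twotime} is therefore $\frac{h^2}2\int\xi_t\cdot b_t\,g_t\,dz+o(h^2)$.

It remains to bound $G_h$ from below. Since $g$ is continuous in $L^1$ and $M$ is continuous, Scheff\'e's lemma gives $(1+|v|^2)g_{t+h}\to(1+|v|^2)g_t$ in $L^1$. Along a suitable sequence $h\searrow0$, the same convergence holds in $L^1(dv)$ for a.e. $x$. Fix such an $x$ with $\rho_t(x)>0$ at which $\varphi_t$ has an Alexandrov Hessian. The functions
\[
\phi_h(v)=h^{-2}\big[\varphi_t(x-hv)-\varphi_t(x)+hv\cdot\nabla\varphi_t(x)\big]
\]
are nonnegative and converge locally uniformly to $\frac12v\cdot\nabla^2\varphi_t(x)v$. Affine functions do not contribute to $G_h$, so
\[
h^{-2}G_h(x)=\int\phi_h(v)\,g_{t+h}(x,v)\,dv-\rho_{t+h}(x)\,\phi_h(u_{t+h}(x)).
\]
The second term converges, and the first is bounded below by its restriction to any ball. Hence
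\[
\liminf\,2h^{-2}G_h(x)\ge\tr\big(\nabla^2\varphi_t(x)\,\Theta_t(x)\big)\ge d\,a_t(x)D_t(x),
\]
where we used $\tr(AB)\ge d(\det A\det B)^{1/d}$ for positive semidefinite matrices. As $G_h\ge0$, Fatou's lemma applies in $x$. We conclude that $\dot\cC(t)$ is at most the right-hand side of \eqref{eq:second}. In particular $\int aD\,dx$ is locally integrable in time, and \eqref{eq:second} follows from Step 2$^o$.

\step{4} (Targets with unbounded support) Only case (R) with $m<1$ remains. There $\rho_\infty$ is continuous and positive. Apply the previous steps to $\sigma^j=\rho_\infty\mathbf 1_{\{|x|\le j\}}/Z_j$, where $Z_j\to1$ normalizes the mass. Since $W_2(\sigma^j,\rho_\infty)\to0$, for every $t$ the maps $T^j_t$ converge to $T_t$ in $\rho_t$-measure \cite[Corollary 5.23]{VilOT}. Their norms converge, so they also converge in $L^2(\rho_t)$. Moreover $\|\xi^j_t\|_{\rho_t}$ is bounded, uniformly in $j$ and locally uniformly in $t$. Thus $\cQ$, $\cC$, and the time integrals of $\cC$ and $\int\xi\cdot b\,g\,dz$ pass to the limit. Finally $a_t^j=(Z_j\rho_t/\rho_\infty(T_t^j))^{1/d}$ converges to $a_t$ in $\rho_t$-measure, and Fatou's lemma handles the term containing $aD$.
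\end{proof}

\section{Decay of the Hamiltonian}\label{sec:decay}
We combine the two previous sections to prove \eqref{eq:particle}, and then deduce exponential decay.

\begin{theorem}[The damped particle inequality]\label{thm:key}
Assume \eqref{ass:m} and either (R) or (T). Every entropy solution of \eqref{eq:NFP} satisfies $\frac d{dt}\cQ=\cC$ a.e. and
\begin{equation}\label{eq:key}
\cC'\le\frac32\,\cI-\alpha\,\cC-\lambda\cQ-\cE .
\end{equation}
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:second} with $b=-\nabla V-\alpha(v+w)$. We bound the right-hand side of \eqref{eq:second} at any time at which $\cJ$ is finite. By \eqref{eq:IBP} and the $\lambda$-convexity of $V$,
\[
\int\xi\cdot b\,g\,dz=-\alpha\,\cC-\int\xi\cdot\nabla V\,\rho\,dx\le-\alpha\,\cC-\lambda\cQ+\int V(\rho_\infty-\rho)\,dx .
\]
Since $\rho_\infty(T)=\rho\,a^{-d}$, formula \eqref{def:Psi} gives
\[
\int\Psi(\rho_\infty)\,dx=\int\frac{\Psi(\rho_\infty(T))}{\rho_\infty(T)}\,\rho\,dx=\int\Psi(\rho)\,a^{-\kappa}\,dx .
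\]
As $\cH(g_\infty)=\int(\Psi(\rho_\infty)+V\rho_\infty)\,dx$, it follows that
\[
\int V(\rho_\infty-\rho)\,dx=-\cE+\frac12\int|v|^2g\,dz+\cU(g)-\int\Psi(\rho)\,a^{-\kappa}\,dx .
\]
Hence the right-hand side of \eqref{eq:second} is at most
\[
-\alpha\,\cC-\lambda\cQ-\cE+\frac32\int|v|^2g\,dz+\Big\{\cU(g)-\int\big(\Psi(\rho)\,a^{-\kappa}+d\,aD\big)\,dx\Big\}.
\]
Apply Lemma~\ref{lem:fiber} to $g(x,\cdot)$ with the number $a(x)$, and integrate in $x$. The term in braces is then at most $\frac32(\cJ-2d\int g^m\,dz)$. We conclude because $\cI=\int|v|^2g\,dz-2d\int g^m\,dz+\cJ$ by \eqref{eq:IBP}.
\end{proof}

\begin{theorem}[Uniformly convex potentials]\label{thm:convex}
Assume \eqref{ass:m} and (R), and let $g$ be an entropy solution of \eqref{eq:NFP}.
\begin{itemize}
\item[(i)] Suppose that $\alpha$ is constant and that $\omega>0$ satisfies
\begin{equation}\label{cond:omega}
3\omega\le\alpha,\qquad \omega(\alpha-\omega)\le\lambda .
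\end{equation}
Then $\cE(g_t)\le33\,e^{-2\omega t}\,\cE(g_0)$ for all $t\ge0$.
\item[(ii)] Suppose that $\lambda=1$, and that $\alpha\ge3$ is nondecreasing and of class $C^1$. Then
\[
\cE(g_t)\le9e^2\exp\Big(-2\int_0^t\frac{dr}{\alpha(r)}\Big)\,\cE(g_0)\qquad\text{for all }t\ge0 .
\]
\end{itemize}
\end{theorem}

\begin{proof}
In case (ii) put $\omega=1/\alpha$. In both cases $\omega$ is nonincreasing and satisfies \eqref{cond:omega}, which implies $\lambda\ge2\omega^2$. Define
\[
\cL=\cE+2\omega\,\cC+2\omega^2\cQ .
\]

\step{1} By \eqref{eq:coercive} we have $\cE\ge\frac12\|u\|_\rho^2+2\omega^2\cQ$. Also $2\omega\,\cC\le\|u\|_\rho^2+2\omega^2\cQ$. Therefore
\begin{equation}\label{eq:Lbounds}
\tfrac12\|u+2\omega\xi\|_\rho^2\le\cL\le3\,\cE .
\end{equation}
Combining \eqref{eq:EDI} with \eqref{eq:key} and regrouping, we find
\[
\cL'\le-2\omega\cL-(\alpha-3\omega)\big(\cI+2\omega\,\cC+2\omega^2\cQ\big)-2\omega\big(\lambda-\omega(\alpha-\omega)\big)\cQ+2\omega'\cC+4\omega\omega'\cQ .
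\]
By \eqref{eq:coercive}, $\cI+2\omega\,\cC+2\omega^2\cQ\ge\|u+\omega\xi\|_\rho^2\ge0$. Using \eqref{cond:omega} and $\omega'\le0$, we arrive at
\begin{equation}\label{eq:Ldecay}
\cL'\le-2\omega\cL+2\omega'\cC .
\end{equation}

\step{2} In case (i), \eqref{eq:Lbounds} and \eqref{eq:Ldecay} give $\cL(t)\le3e^{-2\omega t}\cE(g_0)$. To recover $\cE$, observe that
\begin{equation}\label{eq:Cbound}
|\cC+4\omega\cQ|=\Big|\int\xi\cdot(u+2\omega\xi)\,\rho\,dx\Big|\le2\sqrt{\cQ\cL}\le\omega\cQ+\frac{\cL}{\omega}.
\end{equation}
Thus $\cQ'\le-3\omega\cQ+3\omega^{-1}e^{-2\omega t}\cE(g_0)$. Since $\omega^2\cQ(0)\le\frac12\cE(g_0)$, Gr\"onwall's lemma yields $\omega^2\cQ(t)\le3e^{-2\omega t}\cE(g_0)$. Using \eqref{eq:Cbound} again,
\[
\cE=\cL-2\omega\,\cC-2\omega^2\cQ\le3\cL+8\omega^2\cQ\le33\,e^{-2\omega t}\cE(g_0).
\]

\step{3} In case (ii), \eqref{eq:coercive} gives $|\cC|\le\frac12\|u\|_\rho^2+\cQ\le\cE$. As $\omega\le\frac13$, we have $\cL\ge\frac13\cE$. Then \eqref{eq:Ldecay} implies $\cL'\le(-2\omega+6|\omega'|)\cL$. The claim follows from $\int_0^\infty|\omega'|\,dt\le\frac13$ and \eqref{eq:Lbounds}.
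\end{proof}

\begin{remark}[Optimality]\label{rmk:optimal}
Let $V=\frac\lambda2|x|^2$ and let $\ddot X+\alpha\dot X+\lambda X=0$. Then $g_\infty(x-X(t),v-\dot X(t))$ is an entropy solution with $\cQ=\frac12|X|^2$, $\cE=\frac12|\dot X|^2+\frac\lambda2|X|^2$, and $\cI=|\dot X|^2$. It gives equality in \eqref{eq:key}. If $\alpha$ is constant and $\alpha^2\ge\frac92\lambda$, the smaller root of $\omega(\alpha-\omega)=\lambda$ satisfies \eqref{cond:omega}. The choice $X(t)=e^{-\omega t}X(0)$ then shows that the rate in Theorem~\ref{thm:convex}(i) is optimal.
\end{remark}

\begin{theorem}[The torus]\label{thm:torus}
Assume \eqref{ass:m} and (T), let $\alpha>0$ be constant, and let $\lambda_0=\lambda_0(d,m)$ be as in Lemma~\ref{lem:coercive}. Every entropy solution of \eqref{eq:NFP} satisfies
\[
\cE(g_t)\le4\exp\Big(-\frac t4\min\Big\{\alpha,\frac{\lambda_0}\alpha\Big\}\Big)\,\cE(g_0)\qquad\text{for all }t\ge0 .
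\]
\end{theorem}

\begin{proof}
Let $r=\frac12\min\{\alpha,\lambda_0/\alpha\}$ and $\cL=\cE+r\,\cC+r\alpha\cQ$. Young's inequality gives $r|\cC|\le r\alpha\cQ+\frac14\|u\|_\rho^2$, so $\frac12\cE\le\cL\le2\cE$ by \eqref{eq:coercive}. By \eqref{eq:EDI} and \eqref{eq:key},
\[
\cL'\le-\Big(\alpha-\frac32r\Big)\cI-r\,\cE\le-\frac r2\,\cL .\qedhere
\]
\end{proof}

\section{Large time asymptotics of the kinetic porous medium equation}\label{sec:asymptotics}
We now return to \eqref{eq:KPM}. The next lemma turns it into \eqref{eq:NFP}. For constant $p$ and $q$ it is the self-similar change of variables of \cite{BCD}, up to normalization. We allow time-dependent coefficients in order to reach $m=1+\frac1d$.

\begin{lemma}[Rescaling]\label{lem:rescale}
Let $\lambda>0$, and let $p,q\in C^1([0,\infty))$ satisfy $p\ge q$, $\alpha:=p+q>0$, and
\begin{equation}\label{eq:pq}
p'+pq=\lambda,\qquad \alpha'=\alpha\big[(1-k)p-(3+k)q\big].
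\end{equation}
With $\ell=\alpha(0)^{-1/(2+2k)}$, set
\[
R(\tau)=\ell\exp\int_0^\tau p,\qquad S(\tau)=\ell\exp\int_0^\tau q,\qquad t(\tau)=\int_0^\tau\frac RS,
\]
and
\begin{equation}\label{def:rescale}
g_\tau(x,v)=(RS)^d\,f_{t(\tau)}\big(Rx,\,S(v+px)\big).
\end{equation}
Then $f$ is an entropy solution of \eqref{eq:KPM} if and only if $g$ is an entropy solution of \eqref{eq:NFP} with $V=\frac\lambda2|x|^2$ and friction $\alpha(\tau)$.
\end{lemma}

\begin{proof}
Since $R\ge S$, the map $\tau\mapsto t(\tau)$ is a diffeomorphism of $[0,\infty)$. The curve $(Rx,S(v+px))$ is a free trajectory in the time $t$ exactly when
\[
\frac{dx}{d\tau}=v,\qquad \frac{dv}{d\tau}=-(p+q)v-(p'+pq)x=-\alpha v-\lambda x .
\]
Hence \eqref{eq:KPM} becomes \eqref{eq:general} with $\delta=\frac RS\,S^{-2}(RS)^{-k}=R^{1-k}S^{-3-k}$. By \eqref{eq:pq} and the choice of $\ell$, we have $\delta=\alpha$. Furthermore
\[
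\cU(g_\tau)=(RS)^k\,\cU(f_t),\qquad \cJ(g_\tau)=(RS)^{2k}S^2\cJ(f_t),\qquad (RS)'=\alpha RS .
\]
By the product rule, $\cU(f)'\le-\cJ(f)$ is equivalent to $\cU(g)'\le k\alpha\,\cU(g)-\delta\cJ(g)$.
\end{proof}

Let $\bar f$ be the entropy solution of \eqref{eq:KPM} which corresponds to $g_\infty$ under \eqref{def:rescale}. We record one upper and one lower bound for the distance to $\bar f$.

Suppose $m\le2$, which holds whenever $k\le1$. Then $U''(s)=ms^{m-2}$ is nonincreasing, so \eqref{eq:bregman} gives $\cE(g)\ge\frac m2\int_{\{g<g_\infty\}}g_\infty^{m-2}(g_\infty-g)^2\,dz$. The map \eqref{def:rescale} preserves $L^1$ norms. By the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:CK}
\|f_t-\bar f_t\|_{L^1}^2=4\Big(\int(g_\infty-g_\tau)_+\,dz\Big)^2\le\frac8m\Big(\int_{\{g_\infty>0\}}g_\infty^{2-m}\,dz\Big)\,\cE(g_\tau),
\end{equation}
and the last integral is finite.

For $v_0\in\R^d$, the Galilean transform $f_t^{v_0}(x,v)=f_t(x-tv_0,v-v_0)$ preserves the class of entropy solutions of \eqref{eq:KPM}. The density $\rho_\infty$ is continuous and positive at the origin. Integrating in $v$ and comparing the masses of a half-space, we find $c>0$ such that
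\begin{equation}\label{eq:boost}
\|\bar f^{\,v_0}_t-\bar f_t\|_{L^1}\ge\big\|\rho_\infty(\cdot-tv_0/R)-\rho_\infty\big\|_{L^1}\ge c\min\Big\{1,\frac{t|v_0|}R\Big\}.
\end{equation}

\begin{theorem}[Optimal rate of convergence to the fundamental solution]\label{thm:main}
Let $1-\frac1{3d}\le m<1+\frac1d$ with $m\ne1$, and let $\beta$ and $f_\star$ be given by \eqref{def:k} and \eqref{def:fstar}. Every entropy solution of \eqref{eq:KPM} satisfies
\begin{equation}\label{eq:main}
\|f_t-f_\star(t)\|_{L^1}\le C\,t^{-\beta}\qquad\text{for all }t\ge1,
\end{equation}
where $C$ depends only on $d$, $m$, and an upper bound for $\int(|z|^2f_0+f_0^m)\,dz$. Moreover, there is an entropy solution for which $\liminf_{t\to\infty}t^\beta\|f_t-f_\star(t)\|_{L^1}>0$.
\end{theorem}

\begin{proof}
The condition $-\frac13\le k<1$ is equivalent to $0<\beta\le1$. The constants
\[
p=1+\beta,\qquad q=\beta,\qquad \alpha=1+2\beta,\qquad \lambda=\beta(1+\beta)
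\]
satisfy \eqref{eq:pq}. For this choice $1+t=e^\tau$ and $R=\ell(1+t)^{1+\beta}$, and $\bar f_t=f_\star(1+t)$.

The number $\omega=\beta$ satisfies $\omega(\alpha-\omega)=\lambda$, and $3\omega\le\alpha$ because $\beta\le1$. Theorem~\ref{thm:convex}(i) therefore gives
\begin{equation}\label{eq:mainentropy}
\cE(g_\tau)\le33\,(1+t)^{-2\beta}\,\cE(g_0).
\end{equation}
By \eqref{eq:CK}, $\|f_t-f_\star(1+t)\|_{L^1}\le C(1+t)^{-\beta}$. On the other hand, self-similarity gives
\begin{equation}\label{eq:timeshift}
\|f_\star(1+t)-f_\star(t)\|_{L^1}=\|f_\star(1+t^{-1})-f_\star(1)\|_{L^1}\le\frac Ct\qquad\text{for }t\ge1,
\end{equation}
since $g_\infty$ is of class $C^1$ and $|z||\nabla g_\infty|$ is integrable. As $\beta\le1$, this proves \eqref{eq:main}.

Finally, \eqref{eq:boost} and \eqref{eq:timeshift} show that $\liminf_{t\to\infty}t^\beta\|\bar f_t^{\,v_0}-f_\star(t)\|_{L^1}\ge c|v_0|/\ell-C$. This is positive when $|v_0|$ is large.
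\end{proof}

By Remark~\ref{rmk:optimal}, the exponent in the entropy estimate \eqref{eq:mainentropy} is optimal as well.

\begin{remark}[The threshold $1-\frac1{3d}$]\label{rmk:threshold}
Let $1-\frac1d<m<1-\frac1{3d}$, so that $\beta>1$. The identity in \eqref{eq:timeshift} and Fatou's lemma give
\[
\liminf_{t\to\infty}\,t\,\|f_\star(1+t)-f_\star(t)\|_{L^1}\ge\|\partial_tf_\star(1)\|_{L^1}>0 .
\]
Hence \eqref{eq:main} fails for the smooth solution $f_t=f_\star(1+t)$. The exponent at which $c_4$ changes sign in the proof of Lemma~\ref{lem:fiber} is thus exactly the one at which time translations become slower to relax than Galilean transforms.
\end{remark}

We next treat the upper endpoint, where $\beta=0$.

\begin{theorem}[The critical exponent]\label{thm:critical}
Let $m=1+\frac1d$. There is an entropy solution $\bar f$ of \eqref{eq:KPM}, for which $\bar f_t^{\,m-1}$ is the positive part of a quadratic polynomial in $(x,v)$, such that every entropy solution satisfies
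\[
\|f_t-\bar f_t\|_{L^1}\le C\,(\log t)^{-3/8}\qquad\text{for all }t\ge2 .
\]
Here $C$ depends only on $d$ and an upper bound for $\int(|z|^2f_0+f_0^m)\,dz$. Moreover, there is an entropy solution for which $\liminf_{t\to\infty}(\log t)^{3/8}\|f_t-\bar f_t\|_{L^1}>0$.
\end{theorem}

\begin{proof}
\noindent\emph{Step 1$^o$.} (The scales) Consider the system
\begin{equation}\label{eq:ODE}
\alpha'=4\eta,\qquad \eta'=\alpha(1-3\eta)+\frac{5\eta^2}\alpha,\qquad \alpha(0)=3,\quad\eta(0)=\frac13 .
\end{equation}
When $\alpha\ge3$, we have $\eta'>0$ at $\eta=\frac13$ and $\eta'<0$ at $\eta=1$. Thus the solution is global, with $\frac13\le\eta\le1$ and $\frac43\le\alpha'\le4$. Put $q=-\eta/\alpha$ and $p=\alpha+\eta/\alpha$. Then $\alpha'=-4q\alpha$ and
\[
p'+pq=4\eta+\frac{\eta'}\alpha-\frac{4\eta^2}{\alpha^2}-\eta-\frac{\eta^2}{\alpha^2}=1 .
\]
So \eqref{eq:pq} holds with $k=1$ and $\lambda=1$. Let $\bar f$ correspond to $g_\infty$ under this rescaling.

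We have $(\log(R/S))'=p-q\in[\alpha,2\alpha]$, and $\alpha$ is increasing and comparable to $1+\tau$. Hence $\log(R/S)$ is comparable to $\alpha^2$ for $\tau\ge1$, and
\begin{equation}\label{eq:tbounds}
\frac{R/S-1}{2\alpha}\le t(\tau)\le\tau\,\frac RS .
\end{equation}
It follows that $\log t$ is comparable to $\alpha^2$ when $t\ge2$.

\step{2} (Upper bound) From \eqref{eq:ODE} we compute
\[
\frac1\alpha=\frac{3\eta}\alpha+\frac{\eta'}{\alpha^2}-\frac{5\eta^2}{\alpha^3}=\Big(\frac34\log\alpha+\frac\eta{\alpha^2}\Big)'+\frac{3\eta^2}{\alpha^3}.
\]
Thus $\int_0^\tau\alpha^{-1}\ge\frac34\log\alpha(\tau)-C$. Theorem~\ref{thm:convex}(ii) yields $\cE(g_\tau)\le C\alpha^{-3/2}\cE(g_0)$. By \eqref{eq:CK},
\[
\|f_t-\bar f_t\|_{L^1}\le C\alpha^{-3/4}\le C(\log t)^{-3/8}.
\]

\step{3} (Lower bound) Since $q=-\alpha'/(4\alpha)$, we have $S=\ell(\alpha/3)^{-1/4}$. For large $\tau$, \eqref{eq:tbounds} gives $t/R\ge1/(4\alpha S)\ge c\,\alpha^{-3/4}$. By \eqref{eq:boost}, the solution $\bar f^{\,v_0}$ has the required property for any $v_0\ne0$.
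\end{proof}

Beyond the critical exponent the diffusion produces only a finite amount of kinetic energy, and solutions retain a memory of their initial velocities.

\begin{proposition}[No universal profile]\label{prop:super}
Let $m>1+\frac1d$. Every entropy solution $f$ of \eqref{eq:KPM} has bounded kinetic energy, and $\inf_{t\ge0}\|f_t-f_t^{v_0}\|_{L^1}\ge1$ when $|v_0|$ is large. In particular, no function of $(t,x,v)$ attracts all entropy solutions in $L^1$.
\end{proposition}

\begin{proof}
Let $M(t)=\int|v|^2f_t\,dz$ and $Y(t)=\int|x-tv|^2f_t\,dz>0$. By \eqref{eq:IBP}, $\int(x-tv)\cdot w\,f_t\,dz=kt\,\cU$. Testing \eqref{eq:CE} and using the Cauchy-Schwarz inequality, we get for a.e. $t$
\[
\frac{dM}{dt}=2k\,\cU,\qquad \frac{dY}{dt}=2kt^2\,\cU,\qquad \cJ\ge\frac{k^2t^2\,\cU^2}Y=\frac k2\,\frac{\cU}Y\,\frac{dY}{dt}.
\]
Since $\cU'\le-\cJ$, the product $\cU\,Y^{k/2}$ is nonincreasing. Therefore $Y^{k/2}\frac{dY}{dt}\le Ct^2$, and $Y\le C(1+t)^{6/(2+k)}$. This exponent is less than $2$ because $k>1$. Integrating $\frac{dM}{dt}=t^{-2}\frac{dY}{dt}$ by parts on $[1,\infty)$, we find that $\bar M=\sup_tM(t)$ is finite.

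By Chebyshev's inequality, the set $\{|v|<|v_0|/2\}$ has mass at least $1-4\bar M/|v_0|^2$ under $f_t$, and at most $4\bar M/|v_0|^2$ under $f_t^{v_0}$. Hence $\|f_t-f_t^{v_0}\|_{L^1}\ge2-16\bar M/|v_0|^2$ for all $t$.
\end{proof}

\appendix
\section{Existence of entropy solutions}\label{app:existence}
We check that every datum in $\cD$ launches a solution in the sense of Definition~\ref{def:sol}. The argument is the splitting construction of \cite[Section 2.2]{BCD}, adapted to unbounded data and general potentials.

We use the following standard facts \cite{Vaz06,Vaz07}, \cite[Section 11.2]{AGS}. Under \eqref{ass:m}, the equation $\partial_tn=\Delta n^m$ generates a semigroup $\Sigma_t$ of mass-preserving contractions on the nonnegative functions in $L^1(\R^d)$. It commutes with translations and does not increase $\int(n-c)_+\,dv$ for any $c\ge0$. If $\int(|v|^2n+n^m)\,dv$ is initially finite, then
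\[
\frac d{dt}\int|v|^2n\,dv=2d\int n^m\,dv,\qquad \Big(\int U(n)\,dv\Big)'\le-\int\frac{|\nabla n^m|^2}n\,dv .
\]

\begin{proposition}
Assume \eqref{ass:m}, let $\nabla V$ be Lipschitz, and let $\alpha\ge0$ and $\delta>0$ be constants. For every $g_0\in\cD$, equation \eqref{eq:general} has an entropy solution with initial datum $g_0$.
\end{proposition}

\begin{proof}
Let $\Phi_h$ be the time-$h$ flow of $Z=(v,-\nabla V-\alpha v)$. Its Jacobian is $e^{-\alpha dh}$. Let $\Sigma$ act on each fiber. For $h\in(0,1]$ set $g^h_0=g_0$ and
\[
g^h_t=\Sigma_{\delta(t-ih)}\,g^h_{ih}\quad\text{for }t\in[ih,(i+1)h),\qquad g^h_{(i+1)h}=(\Phi_h)_\#\Sigma_{\delta h}\,g^h_{ih}.
\]
All bounds below are uniform in $h$ on bounded time intervals.

\step{1} (Bounds) The transport step multiplies $\cU$ by $e^{k\alpha h}$. With $\chi_h(t)=e^{-k\alpha h\lfloor t/h\rfloor}$, we get
\begin{equation}\label{eq:discrete}
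\chi_h(t)\,\cU(g^h_t)+\delta\int_s^t\chi_h(r)\,\cJ(g^h_r)\,dr\le\chi_h(s)\,\cU(g^h_s)\qquad\text{for }s\le t .
\end{equation}
For $m>1$ this bounds $\int(g_t^h)^m\,dz$. For $m<1$ we have $\frac m{1-m}\ge2d$, so H\"older's inequality gives
\begin{equation}\label{eq:holder}
\int|g|^m\,dz\le C\Big(\int(1+|z|)^{3/2}|g|\,dz\Big)^m .
\end{equation}
The transport step increases $\int(1+|z|^2)g\,dz$ at most by a factor $1+Ch$. In both cases Gr\"onwall's lemma bounds $\int(|z|^2g^h_t+(g^h_t)^m)\,dz$.

\step{2} (Compactness) Both steps are contractions in $L^1$. The diffusion step commutes with translations in $z$, so it does not increase the variation in any direction, nor the total variation. The transport step increases the total variation at most by a factor $1+Ch$. Approximating $g_0$ in $L^1$ by smooth compactly supported densities and using the moment bound, we see that the functions $g^h_t$ lie in a compact subset of $L^1$.

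For $\zeta\in C_c^\infty(\Omega\times\R^d)$ we have $\zeta\circ\Phi_h=\zeta+hZ\cdot\nabla\zeta+O(h^2)$. Since $\Delta_v(Z\cdot\nabla\zeta)$ is bounded, $\int Z\cdot\nabla\zeta\,g^h_r\,dz$ changes by $O(h)$ during one diffusion step. Thus
\begin{equation}\label{eq:consistency}
\int\zeta\,(g^h_t-g^h_s)\,dz=\int_s^t\!\!\int\big[Z\cdot\nabla\zeta\;g^h_r+\delta\,\Delta_v\zeta\;(g^h_r)^m\big]\,dz\,dr+O(h).
\end{equation}
On a compact subset of $L^1$, distributional and norm convergence coincide. By \eqref{eq:consistency} and the Arzel\`a-Ascoli theorem \cite[Proposition 3.3.1]{AGS}, along a sequence $h\searrow0$ we have $g^h_t\to g_t$ in $L^1$ for every $t$, with $g\in C([0,\infty);L^1)$.

\step{3} (The limit) We claim that $(g^h_t)^m\to g_t^m$ in $L^1$ for every $t$. For $m<1$, apply \eqref{eq:holder} to $g^h_t-g_t$ and use the moment bound. For $m>1$, the scheme satisfies $\int(g^h_t-ce^{\alpha dt})_+\,dz\le\int(g_0-c)_+\,dz$ for all $c\ge0$. Together with the identity
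\[
\int(g-K)_+^m\,dz=m(m-1)\int_K^\infty(c-K)^{m-2}\int(g-c)_+\,dz\,dc,
\]
this shows that $(g^h_t-K)_+$ is uniformly small in $L^m$ for large $K$. The claim follows.

By \eqref{eq:consistency}, $g$ solves \eqref{eq:general} in distributions. It inherits the bounds of Step 1$^o$. Finally,
\[
\cJ(g)=\sup_{\phi\in C_c^\infty(\Omega\times\R^d;\R^d)}\int\big(-2g^m\,\nabla_v\cdot\phi-|\phi|^2g\big)\,dz
\]
is lower semicontinuous under the convergence just proved. Passing to the limit in \eqref{eq:discrete} gives $(e^{-k\alpha t}\cU)'\le-\delta e^{-k\alpha t}\cJ$, which is \eqref{eq:entropy}.
\end{proof}

\end{document}
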